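\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lr}{\leftrightarrow}

\begin{document}

\title[Percolation on a randomly stretched lattice]{A short proof of the phase transition for percolation on a randomly stretched square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Place the columns of the square lattice at i.i.d.\ positive distances $\xi_1,\xi_2,\ldots$ from one another, and open each edge $e$ independently with probability $p^{|e|}$.
Hil\'ario, S\'a, Sanchis and Teixeira showed by multiscale analysis that this model has a nontrivial phase transition if $\E(\xi_1^\eta)<\infty$ for some $\eta>1$.
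We give a short proof that uses neither renormalization nor renewal theory.
It rests on one elementary identity for the transfer matrix of an Ising model.
The proof needs only $\E(\xi_1)<\infty$, a condition that is also necessary, and it yields explicit bounds on the critical point.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof that percolation on the square lattice keeps its phase transition when the columns are moved to random distances from one another, provided that these distances have finite mean.

\subsection{Setting and main results}

Let $\xi_1,\xi_2,\ldots$ be independent copies of a positive random variable $\xi$, and write $\Z_+=\{0,1,2,\ldots\}$.
Put $x_0=0$ and $x_k=\xi_1+\cdots+\xi_k$.
The set $\Lambda=\{x_0,x_1,\ldots\}$ is the \emph{environment}, and $\upsilon_\xi$ is its law.
The \emph{stretched lattice} has vertex set $\Lambda\times\Z_+$, with an edge between $(x_k,y)$ and $(x_l,y')$ whenever $|k-l|+|y-y'|=1$.

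Given $\Lambda$ and $p\in[0,1]$, let $\PP^\Lambda_p$ be the law under which edges are open independently, an edge of Euclidean length $|e|$ being open with probability $p^{|e|}$.
We write $u\lr v$ if an open path joins $u$ to $v$, and $u\lr\infty$ if the open cluster of $u$ is infinite.
The origin is $o=(0,0)$.

\begin{theo}\label{t:main}
Suppose that $\mu:=\E(\xi)<\infty$.
There is a number $p_c\in(0,1)$, determined by the law of $\xi$, such that
\begin{align*}
p<p_c\quad&\Longrightarrow\quad \PP^\Lambda_p(o\lr\infty)=0\ \text{ for $\upsilon_\xi$-almost every $\Lambda$},\\
p>p_c\quad&\Longrightarrow\quad \PP^\Lambda_p(o\lr\infty)>0\ \text{ for $\upsilon_\xi$-almost every $\Lambda$}.
\end{align*}
Moreover,
\begin{equation}\label{e:bounds}
\frac12\leq \frac{p_c^{\,\mu}}{1-p_c}\leq 2 .
\end{equation}
\end{theo}

\begin{theo}\label{t:infinite}
If $\E(\xi)=\infty$ and $p<1$, then $\PP^\Lambda_p(o\lr\infty)=0$ for $\upsilon_\xi$-almost every $\Lambda$.
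\end{theo}

Theorem \ref{t:main} contains the main theorem of Hil\'ario, S\'a, Sanchis and Teixeira \cite{HSST}, which assumes $\E(\xi^\eta)<\infty$ for some $\eta>1$.
Theorem \ref{t:infinite} is already proved in the published version of \cite{HSST}; we include it because it comes out of the same computation.
Together they show that the transition is nontrivial exactly when $\E(\xi)<\infty$.
This answers a question raised in \cite{HSST}.

Beyond the law of large numbers and the ergodic theorem, the only result we quote is the Harris inequality \cite{Harris}: under a product measure on finitely many edges, any two increasing functions have nonnegative covariance.
In particular, no fact about the Ising model is assumed.

\subsection{Related work and motivation}

Earlier proofs for this model go through multiscale renormalization.
Bramson, Durrett and Schonmann \cite{BDS} used it for a contact process whose environment corresponds to geometric $\xi$.
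The argument of \cite{HSST} combines a decoupling inequality for renewal processes, an induction over scales for the environment, and a second induction for crossing probabilities.
By refining that scheme, Guedes, Lima, S\'a and Sanchis \cite{GLSS} weakened the hypothesis to $\E\big(\xi e^{c\sqrt{\log\xi}}\,1_{\{\xi\geq1\}}\big)<\infty$ for a large enough constant $c$.
That is the best previous result we know of.
Stretching in both directions, with geometric gaps, was treated by Hoffman \cite{Hoffman} and later, more simply, in \cite{HSST2}.
Our method needs all rows to be alike and does not cover that case.

We follow a different route, built from known ideas about the Ising model.
Connection probabilities dominate Ising correlations, by the representation of Fortuin and Kasteleyn \cite{FK}.
Comparisons of this type were applied to disorder that is constant along one direction in \cite{CK,AKN}.
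The Ising model with columnar disorder is that of McCoy and Wu \cite{MW}, and the anticommuting matrices with which we study it go back to Kaufman \cite{Kaufman}; see also \cite{SML}.
The matrices $\Psi_\pm$ of Section \ref{s:transfer} are a finite-volume, discrete-time form of the \emph{edge zero mode} of the Ising chain; see Kitaev \cite{Kitaev}, and Fendley \cite[Section 2.2]{Fendley} for couplings that vary in space.
The same mode underlies Pfeuty's criterion for the random chain \cite{Pfeuty} and Peschel's formula for the surface magnetization \cite{Peschel}, and it appears in the rigorous study \cite{CHM} of layered models.

What we add is a way of using this mode that needs no diagonalization.
It gives an exact identity in a finite rectangle (Lemma \ref{l:identity}), and this identity controls both phases of the stretched lattice.

\subsection{Equivalent formulations}\label{s:equiv}

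From now on we relabel the vertex $(x_k,y)$ as $(k,y)$ and work on $\Z_+^2$.
Given sequences $a_0,a_1,\ldots\in[0,1)$ and $b_1,b_2,\ldots\in(0,1]$, let $\Q$ be the law of independent bond percolation on $\Z_+^2$ in which
\begin{itemize}
\item each vertical edge $\{(k,y),(k,y+1)\}$ is \emph{closed} with probability $a_k$;
\item each horizontal edge $\{(k-1,y),(k,y)\}$ is \emph{open} with probability $b_k$.
\end{itemize}
To these sequences we attach the numbers
\begin{equation}\label{e:c}
t_k=\frac{b_k}{2-b_k},\qquad c_0=1,\qquad c_k=\frac{a_0\cdots a_{k-1}}{t_1\cdots t_k}\qquad(k\geq1).
\end{equation}

Let $p\in(0,1)$.
Then $\PP^\Lambda_p$ is the measure $\Q$ with
\begin{equation}\label{e:primal}
a_k=1-p,\qquad b_k=p^{\xi_k},\qquad\text{and hence}\qquad c_k\leq \big(2(1-p)\big)^k p^{-x_k}.
\end{equation}
Its planar dual has the same form.
Take the square lattice on the points $(k,y)^\star=(k+\frac12,y+\frac12)$, where $k,y\in\Z_+$, and call one of its edges open when the edge of $\Z^2_+$ that it crosses is closed.
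Under $\PP^\Lambda_p$ this dual configuration has law $\Q$ with
\begin{equation}\label{e:dual}
a_k=p^{\xi_{k+1}},\qquad b_k=1-p,\qquad\text{and hence}\qquad c_k\leq \Big(\frac{2}{1-p}\Big)^k p^{x_k}.
\end{equation}
Both bounds on $c_k$ follow from $t_k\geq b_k/2$.

\subsection{Overview of the paper}

Section \ref{s:transfer} proves the matrix identity.
Section \ref{s:connection} deduces from it that, when $\sum_k c_k<\infty$, the origin is connected to arbitrarily distant points of the vertical axis with probability bounded away from zero.
Section \ref{s:proofs} applies this to \eqref{e:primal} for large $p$ and to \eqref{e:dual} for small $p$.

\section{Transfer matrices}\label{s:transfer}

Fix integers $n,H\geq1$.
In this section and in Section \ref{s:rect} \emph{we replace $a_n$ by $0$}.
This does not change $c_0,\ldots,c_n$.

Consider the real functions of $s=(s_0,\ldots,s_n)\in\{-1,1\}^{n+1}$, with inner product $\langle f,g\rangle=\sum_s f(s)g(s)$, and let $\one$ be the constant function $1$.
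For $0\leq k\leq n$ define
\[
(X_kf)(s)=f(s_0,\ldots,-s_k,\ldots,s_n),\qquad (Z_kf)(s)=s_kf(s).
\]
These are symmetric matrices whose square is the identity.
Any two of them commute, except that $X_kZ_k=-Z_kX_k$.
With $Y_k=Z_{k-1}Z_k$ for $1\leq k\leq n$, put
\[
V=\prod_{k=0}^n(1+a_kX_k),\qquad W=\prod_{k=1}^n(1+t_kY_k),\qquad T=W(VW)^H .
\]

\begin{lemma}\label{l:identity}
We have
\[
\sum_{k,l=0}^n c_kc_l(1-a_k)(1-a_l)\,\langle Z_k\one,TZ_l\one\rangle=\langle\one,T\one\rangle\sum_{k=0}^n c_k^2(1-a_k^2).
\]
\end{lemma}

\begin{proof}
Let $A_0=Z_0$ and $A_k=X_0\cdots X_{k-1}Z_k$ for $1\leq k\leq n$.
The commutation rules above give:
\begin{enumerate}
\item[(i)] $A_k$ is symmetric, $A_k^2=1$, and $A_kA_l=-A_lA_k$ for $k\neq l$;
\item[(ii)] $A_k$ anticommutes with $X_j$ and with $Y_j$ if $j=k$, and commutes with them if $j\neq k$;
\item[(iii)] $A_{k-1}X_{k-1}=-A_kY_k$ for $1\leq k\leq n$.
\end{enumerate}
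By (iii), the relation $c_{k-1}a_{k-1}=c_kt_k$ and the choice $a_n=0$, we can write the same pair of matrices in two ways:
\begin{equation}\label{e:psi}
\Psi_\pm:=\sum_{k=0}^n c_kA_k(1\pm a_kX_k)=A_0+\sum_{k=1}^n c_kA_k(1\mp t_kY_k).
\end{equation}
By (ii), moving $A_k$ across $V$ only changes the sign of $a_k$, and moving it across $W$ only changes the sign of $t_k$.
Thus $WA_0=A_0W$ and
\[
VA_k(1+a_kX_k)=A_k(1-a_kX_k)V,\qquad WA_k(1+t_kY_k)=A_k(1-t_kY_k)W.
\]
The first expression in \eqref{e:psi} now gives $V\Psi_+=\Psi_-V$, and the second gives $W\Psi_-=\Psi_+W$.
Therefore
\[
T\Psi_-=\Psi_+T.
\]

By (i) and (ii), the matrices $A_k(1-a_kX_k)$, $0\leq k\leq n$, anticommute pairwise, and the $k$-th one has square $1-a_k^2$ and transpose $A_k(1+a_kX_k)$.
So $\Psi_-^2$ is the scalar $\sum_{k=0}^n c_k^2(1-a_k^2)$, and the transpose of $\Psi_-$ is $\Psi_+$.
It follows that
\[
\langle\Psi_-\one,T\Psi_-\one\rangle=\langle\one,\Psi_+T\Psi_-\one\rangle=\langle\one,T\Psi_-^2\one\rangle=\langle\one,T\one\rangle\sum_{k=0}^n c_k^2(1-a_k^2).
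\]
Finally, $X_j\one=\one$ for all $j$, so that $\Psi_-\one=\sum_{k=0}^n c_k(1-a_k)Z_k\one$.
\end{proof}

\section{Connection events}\label{s:connection}

\subsection{Rectangles}\label{s:rect}

Let $\Q_{n,H}$ be the law of percolation on the subgraph of $\Z_+^2$ induced by $R=\{0,\ldots,n\}\times\{0,\ldots,H\}$, with the parameters of $\Q$ except that $a_n=0$.
In other words, the vertical edges of the last column are all open.

\begin{lemma}\label{l:rect}
For all $n,H\geq1$,
\[
\sum_{k,l=0}^n c_kc_l\,\Q_{n,H}\big((k,0)\lr(l,H)\big)\geq 1-a_0^2 .
\]
\end{lemma}

\begin{proof}
Write $p_e$ for the probability that the edge $e$ is open, $N$ for the number of open clusters in $R$, and $E$ for expectation under $\Q_{n,H}$.
For $\sigma\in\{-1,1\}^R$ let
\[
w(\sigma)=\Q_{n,H}(\sigma\text{ is constant on each cluster})=\prod_{e=\{u,v\}}\big(1-p_e+p_e1_{\{\sigma_u=\sigma_v\}}\big).
\]
There are $2^N$ ways to give a sign to each cluster.
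The product $\sigma_u\sigma_v$ equals $1$ for all of them if $u\lr v$, and sums to $0$ over them otherwise.
Hence
\begin{equation}\label{e:FK}
\frac{\sum_\sigma\sigma_u\sigma_v\,w(\sigma)}{\sum_\sigma w(\sigma)}=\frac{E(2^N1_{\{u\lr v\}})}{E(2^N)}\leq\Q_{n,H}(u\lr v),
\end{equation}
where the last step is the Harris inequality, $2^N$ being decreasing.

Now read $\sigma$ row by row.
If two consecutive rows carry the signs $s$ and $s'$, the vertical edges between them contribute to $w(\sigma)$ the factor $\prod_{k:\,s_k\neq s_k'}a_k$.
This is the matrix entry $V(s,s')$.
The horizontal edges of a row with signs $s$ contribute $\prod_{k=1}^n(1-b_k/2)(1+t_ks_{k-1}s_k)$.
This is a positive constant times the entry $W(s,s)$ of the diagonal matrix $W$.
So for $u=(k,0)$ and $v=(l,H)$, the left-hand side of \eqref{e:FK} equals $\langle Z_k\one,TZ_l\one\rangle/\langle\one,T\one\rangle$.

Divide the identity of Lemma \ref{l:identity} by $\langle\one,T\one\rangle>0$.
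On the left, apply \eqref{e:FK} and bound $(1-a_k)(1-a_l)$ by $1$.
On the right, keep only the term $k=0$.
\end{proof}

\subsection{The quadrant}

We return to the measure $\Q$, with the sequence $(a_k)$ unmodified.

\begin{lemma}\label{l:order}
Suppose that $\sum_k c_k<\infty$ and that $b_k$ does not converge to $1$.
Then there is $\varepsilon>0$ such that $\Q\big(o\lr(0,H)\big)\geq\varepsilon$ for every $H\geq1$.
\end{lemma}

\begin{proof}
Let $S=\sum_kc_k$ and $\delta=(1-a_0^2)/2>0$.
Fix $K$ so large that the sum of $c_kc_l$ over the pairs with $\max\{k,l\}>K$ is at most $\delta$.
Let $n>K$ and $H\geq1$.
By Lemma \ref{l:rect}, some $k,l\leq K$ satisfy $\Q_{n,H}\big((k,0)\lr(l,H)\big)\geq\delta/S^2$.
Require in addition that the first $K$ horizontal edges of rows $0$ and $H$ be open.
The Harris inequality then gives
\[
\Q_{n,H}\big(o\lr(0,H)\big)\geq\varepsilon:=(b_1\cdots b_K)^2\,\delta/S^2 .
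\]
An open path in $R$ that starts at $o$ either avoids column $n$, or contains a horizontal edge between columns $k-1$ and $k$ for each $k=1,\ldots,n$.
Therefore
\[
\varepsilon\leq\Q\big(o\lr(0,H)\big)+\prod_{k=1}^n\big(1-(1-b_k)^{H+1}\big).
\]
Since $b_k\not\to1$, the product tends to $0$ as $n\to\infty$ with $H$ fixed.
\end{proof}

\section{Proof of Theorems \ref{t:main} and \ref{t:infinite}}\label{s:proofs}

By the law of large numbers, $\upsilon_\xi$-almost every environment satisfies
\begin{equation}\label{e:lln}
x_k/k\longrightarrow\mu=\E(\xi)\in(0,\infty].
\end{equation}

\subsection{Proof of Theorem \ref{t:main}}

We treat large and small $p$ for a fixed environment satisfying \eqref{e:lln}, and then define $p_c$.

\begin{proof}[Proof of Theorem \ref{t:main} (Percolation for large $p$)]
Let $p\in(0,1)$ satisfy $p^\mu>2(1-p)$, and take the parameters \eqref{e:primal}.
By \eqref{e:lln}, $\limsup_k c_k^{1/k}\leq 2(1-p)p^{-\mu}<1$, so $\sum_kc_k<\infty$.
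Also $b_k=p^{\xi_k}\not\to1$, because $\xi_k\to0$ would force $\mu=0$.
By Lemma \ref{l:order}, for every $H$ the cluster of $o$ has more than $H$ vertices with probability at least $\varepsilon$.
Hence $\PP^\Lambda_p(o\lr\infty)\geq\varepsilon>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} (Absence of percolation for small $p$)]
Let $p\in(0,1)$ satisfy $2p^\mu<1-p$, and take the dual parameters \eqref{e:dual}.
Now $\limsup_k c_k^{1/k}\leq2p^\mu/(1-p)<1$ and $b_k=1-p$, so Lemma \ref{l:order} applies again.
For every $H\geq1$, with probability at least $\varepsilon$, an open dual path joins $(0,0)^\star$ to $(0,H)^\star$.

The edges $\{(0,0),(0,1)\}$ and $\{(0,H),(0,H+1)\}$ are not crossed by any dual edge.
Independently of the dual configuration, they are both closed with probability $(1-p)^2$.
In that case, extend the dual path across these two edges and join its ends along the line $\{-\frac12\}\times\mathbb{R}$.
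The resulting circuit surrounds $(0,1),\ldots,(0,H)$ and crosses no open edge, so all these vertices lie in finite clusters.
Letting $H\to\infty$, we obtain
\begin{equation}\label{e:blocked}
\PP^\Lambda_p\big(\text{there is no $y\geq1$ with }(0,y)\lr\infty\big)\geq(1-p)^2\varepsilon>0 .
\end{equation}

On the other hand, the rows of the configuration are i.i.d.\ under $\PP^\Lambda_p$, so the vertical shift is ergodic.
Shifting the event $\{o\lr\infty\}$ by $y$ rows gives the event that $(0,y)\lr\infty$ within $\Z_+\times\{y,y+1,\ldots\}$.
If $\PP^\Lambda_p(o\lr\infty)$ were positive, then almost surely infinitely many of these events would occur, contradicting \eqref{e:blocked}.
Thus $\PP^\Lambda_p(o\lr\infty)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} (The critical point)]
For $p\in(0,1]$, let $\mathcal{E}_p$ be the set of sequences $(\xi_1,\xi_2,\ldots)$ for which $\PP^\Lambda_p(o\lr\infty)>0$.
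Suppose that $(\xi_2,\xi_3,\ldots)\in\mathcal{E}_p$.
Then, with positive probability, $(1,0)$ is joined to infinity without using column $0$, and independently the edge from $o$ to $(1,0)$ is open with probability $p^{\xi_1}>0$.
So $(\xi_1,\xi_2,\ldots)\in\mathcal{E}_p$.
Thus $\mathcal{E}_p$ contains its preimage under the shift.
The two sets have the same measure, so ergodicity gives $\upsilon_\xi(\mathcal{E}_p)\in\{0,1\}$.

Since $\mathcal{E}_p$ increases with $p$, the number $p_c=\inf\{p:\upsilon_\xi(\mathcal{E}_p)=1\}$ separates the two phases as stated.
The map $p\mapsto p^\mu/(1-p)$ is an increasing bijection from $(0,1)$ to $(0,\infty)$.
We have shown that $\upsilon_\xi(\mathcal{E}_p)=1$ where this map exceeds $2$, and that $\upsilon_\xi(\mathcal{E}_p)=0$ where it is less than $1/2$.
This proves $p_c\in(0,1)$ and \eqref{e:bounds}.
\end{proof}

\subsection{Proof of Theorem \ref{t:infinite}}

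\begin{proof}[Proof of Theorem \ref{t:infinite}]
The case $p=0$ is trivial, so let $p\in(0,1)$.
If \eqref{e:lln} holds with $\mu=\infty$, the dual parameters \eqref{e:dual} satisfy $c_k^{1/k}\to0$.
The argument given above for small $p$ then applies without change.
\end{proof}

\begin{remark}
The independence of the $\xi_k$ was used only to obtain \eqref{e:lln} and the ergodicity of the shift.
Both theorems therefore hold for every stationary ergodic sequence of positive gaps, with $p_c$ determined by the law of the sequence.
\end{remark}

\end{document}
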